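\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\id}{id}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\TT}{{\mathcal{T}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\kk}{{\Bbbk}}
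\newcommand{\la}{{\boldsymbol{\lambda}}}
\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VA}{{\mathrm{VA}}}
\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\SI}{{\mathrm{SI}}}

\title{A noetherianity theorem for VI-modules with tensor structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite ring, and let $P$ be a contravariant functor from free $R$-modules of finite rank to finite abelian groups, such as the functor of trilinear forms. The pairs $(V,T)$ with $T\in P(V)$ form a category $\VI(P)$. For $P=0$ this is the category VI, and for suitable $P$ of degree two it contains the categories VIC and SI. We prove that the finitely generated $\VI(P)$-modules over a nonzero noetherian ring are all noetherian if and only if $P$ is a polynomial functor. We deduce a solution, in all degrees, of the analog over $\F_q$ of the noetherianity problem for twisted commutative algebras in which polynomials are replaced by polynomial functions. Our results contain the noetherianity theorems of Putman--Sam and Sam--Snowden for VI, VIC and SI, and the tensor restriction theorem of Blatter, Draisma and Rupniewski. The main step is a common generalization of that theorem and Higman's lemma, which we prove by higher order Fourier analysis.
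\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Gan and Watterlond proved in \cite{GW} that a finitely generated $\VI$-module over an algebraically closed field of characteristic zero yields a representation stable sequence of representations of the groups $\mathrm{GL}_n(\F_q)$. Their theorem, like its model for FI-modules in \cite{CEF}, can be applied only once finite generation is known. In practice finite generation comes from the noetherian property, which lets it pass to kernels and to homology. A basic problem in representation stability is therefore to decide which categories have this property.

Among linear categories, it is known for vector spaces with no further structure and for spaces with a nondegenerate classical form. The purpose of this paper is to settle the problem for spaces carrying an arbitrary tensor, and more generally an element of an arbitrary functor.

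Throughout, $R$ is a nonzero finite ring, not necessarily commutative. By a \emph{space} we mean a free right $R$-module of finite rank. We let $P$ be a contravariant functor from the category of spaces and linear maps to the category of finite abelian groups, and we write $\phi^*$ for $P(\phi)$.

\begin{definition}
(i) For a map $f:G\to A$ between abelian groups and $h\in G$, let $\Delta_hf(x)=f(x+h)-f(x)$. We call $f$ \emph{polynomial of degree $\leqslant d$} if $\Delta_{h_0}\cdots\Delta_{h_d}f=0$ for all $h_0,\ldots,h_d\in G$.

(ii) The functor $P$ is \emph{polynomial of degree $\leqslant d$} if, for all spaces $X,V$ and all $T\in P(V)$, the map
\begin{equation*}
\Hom_R(X,V)\longrightarrow P(X), \qquad \phi\mapsto \phi^*T,
\end{equation*}
is polynomial of degree $\leqslant d$. It is \emph{polynomial} if this holds for some $d$.
\end{definition}

This is the notion of Eilenberg and Mac Lane \cite{EM}. For example, $P$ is polynomial if $P(V)$ is the group of $d$-linear forms on $V$, of quadratic or hermitian forms, or of $r$-tuples of polynomial functions of degree at most $d$.

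\begin{definition}
Let $\VA(P)$ be the category whose objects are the pairs $(V,T)$, where $V$ is a space and $T\in P(V)$, and whose morphisms $(V,T)\to (V',T')$ are the linear maps $\phi:V\to V'$ such that $\phi^*T'=T$. Let $\VI(P)$ be the subcategory with the same objects in which $\phi$ is required to be split injective.
\end{definition}

\begin{definition}
Let $\mathcal{D}$ be an essentially small category and $\kk$ a ring. A \emph{$\mathcal{D}$-module} over $\kk$ is a functor from $\mathcal{D}$ to left $\kk$-modules. It is \emph{finitely generated} if some finite set of elements of its values lies in no proper submodule. It is \emph{noetherian} if its submodules satisfy the ascending chain condition.
\end{definition}

We can now state the main result.

\begin{theorem} \label{main theorem}
Let $\kk$ be a nonzero left noetherian ring. The following are equivalent:
\begin{itemize}
\item[(a)] The functor $P$ is polynomial.
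\item[(b)] Every finitely generated $\VI(P)$-module over $\kk$ is noetherian.
\item[(c)] Every finitely generated $\VA(P)$-module over $\kk$ is noetherian.
\end{itemize}
\end{theorem}

There is no hypothesis on the characteristic of $R$ or of $\kk$, and no nondegeneracy or rank hypothesis on the tensors. Property (b) is inherited by every full subcategory of $\VI(P)$; see Corollary \ref{full subcategory}.

Theorem \ref{main theorem} can be read as an equivariant Hilbert basis theorem. A \emph{generic representation} is a functor from finite dimensional $\F_q$-vector spaces to $\F_q$-vector spaces. If $E$ is a generic representation, set
\begin{equation*}
\A_E(V)=\Sym(E(V))\big/\big(x^q-x \mid x\in E(V)\big).
\end{equation*}
An \emph{$\A_E$-module} is a generic representation $N$ together with an $\A_E(V)$-module structure on $N(V)$ which is natural in $V$.

\begin{theorem} \label{algebra theorem}
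Let $E$ be a generic representation with finite dimensional values. Then every finitely generated $\A_E$-module is noetherian if and only if $E$ is polynomial.
\end{theorem}

The case $E=0$ is the artinian conjecture of Lannes and Schwartz, proved in \cite{PS} and \cite{SS}. The corresponding question for $\Sym(E)$ in characteristic zero is the noetherianity problem for twisted commutative algebras (see \cite{NSS}, and \cite{Draisma} for the topological version), and we make no claim about it. In characteristic two, Ganapathy \cite{Ganapathy} has shown that the algebraic version is false already in degree two.

Both theorems rest on a combinatorial result.

\begin{notation}
Let $[n]=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the standard basis of $R^n$. For $a\leqslant n$, we identify $R^a$ with the span of $e_1,\ldots,e_a$.
\end{notation}

\begin{definition}
A linear map $\phi:R^n\to R^{n'}$ is an \emph{echelon map} with \emph{pivots} $1\leqslant s_1<\cdots<s_n\leqslant n'$ if
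\begin{equation*}
\phi(e_a)\in e_{s_a}+R^{s_a-1} \quad\mbox{ for all } a\in[n].
\end{equation*}
\end{definition}

The rows $s_1,\ldots,s_n$ of an echelon map form a unitriangular matrix, so echelon maps are split injective.

\begin{theorem} \label{ordered theorem}
Suppose that $P$ is polynomial, and let $\Sigma$ be a finite set. For each $i\geqslant 1$, let $n_i\geqslant 0$, $T_i\in P(R^{n_i})$, and $w_i:[n_i]\to\Sigma$. Then there exist $i<j$ and an echelon map $\phi:R^{n_i}\to R^{n_j}$, with pivots $s_1,\ldots,s_{n_i}$, such that
\begin{equation*}
\phi^*T_j=T_i \quad\mbox{ and }\quad w_j(s_a)=w_i(a) \mbox{ for all } a\in[n_i].
\end{equation*}
\end{theorem}

For $P=0$ this is Higman's lemma. One cannot require that $\phi(e_a)=e_{s_a}$, as the adjacency forms of cycles show.

The plan of the proof of Theorem \ref{main theorem} is as follows.
\begin{equation} \label{implications}
\xymatrix@C=3.5em{
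\mbox{$P$ is polynomial} \ar@{=>}[r]^-{\mbox{\sf(i)}}
& \mbox{ordered restriction property} \ar@{=>}[d]^-{\mbox{\sf(ii)}} \\
\mbox{(b) or (c)} \ar@{=>}[u]^-{\mbox{\sf(iii)}}
& \mbox{(b) and (c)} \ar@{=>}[l] }
\end{equation}

Implication {\sf(i)} is Theorem \ref{ordered theorem}. It is proved in Section \ref{ordered section}, using the facts recalled in Section \ref{preliminary section}. The one deep input is the inverse theorem of Tao and Ziegler \cite{TZ}. Regularizing a family of polynomials one degree at a time is an idea of Green and Tao \cite{GT}, which is carried out in ultraproducts in \cite{TZ}. Prescribing the restrictions of a polynomial of high rank by means of equidistribution is an idea of Kazhdan and Ziegler \cite{KZ}. Our difficulty is that the ranks must be controlled on all products of members of a flag whose length is unbounded. We show that only a set of members which is well-ordered from the top matters, and that over this set the combinations of low rank form a finitely generated functor.

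Implication {\sf(ii)} is proved in Section \ref{noetherian section} by a leading term argument. This method is that of \cite{PS} and \cite{SS}. It appears earlier in the work of Camina and Evans \cite{CE}, which is based on the enumerations of Ahlbrandt and Ziegler \cite{AZ}. Implication {\sf(iii)} is proved in Section \ref{converse section}. Section \ref{consequences section} contains the proof of Theorem \ref{algebra theorem} and some other consequences.

Let us compare Theorem \ref{main theorem} with earlier results. The noetherian property of $\VI$ was proved over fields of characteristic zero by Gan and Li \cite{GL}, and over all noetherian rings by Putman and Sam \cite{PS} and by Sam and Snowden \cite{SS}. Putman and Sam also proved it for the symplectic category $\SI(R)$ and for $\VIC(R)$; see \cite{PS}, and \cite{PS2} for $\VIC(R)$ with $R$ noncommutative. These are full subcategories of $\VI(P)$ with $P$ of degree at most two, in which the objects have a normal form. Tensors of higher degree have no comparable normal form, and a typical one has almost no automorphisms.

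In higher degree, the closest result that we know is the tensor restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR}. After dualizing, it is Theorem \ref{ordered theorem} for a field $R$ and a functor with values in $R$-vector spaces, without the words $w_i$ and with $\phi$ an arbitrary linear map. In the language of modules, it says that the constant $\VA(P)$-module over a field is noetherian. Their proof is different from ours, and we do not use their theorem. They ask whether the restriction theorem holds only for polynomial functors. Proposition \ref{converse proposition} shows that this is so if the theorem is required to hold with finitely many marked vectors.

\section{Polynomial maps and words} \label{preliminary section}

This section gathers what we need about polynomial maps and well-quasi-orders.

\subsection{Polynomial maps}

Let $f:G\to A$ be a map between abelian groups. For $x,h_1,\ldots,h_t\in G$ and $\varepsilon\in\{0,1\}^t$, one has
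\begin{equation} \label{expansion}
f\Big(x+\sum_a \varepsilon_ah_a\Big)=\sum_{S\subset[t]}\varepsilon_S\, c_S,
\quad\mbox{ where } \varepsilon_S=\prod_{a\in S}\varepsilon_a,\quad c_S=\Big(\prod_{a\in S}\Delta_{h_a}\Big)f(x).
\end{equation}
The coefficients of such an expansion are unique. Thus $f$ has degree $\leqslant d$ if and only if all these expansions involve only sets $S$ with $|S|\leqslant d$. The next two lemmas are standard.

\begin{lemma} \label{polynomial lemma}
{\rm(i)} A composite of maps of degrees $\leqslant d$ and $\leqslant d'$ has degree $\leqslant dd'$.

{\rm(ii)} Every map between finite abelian $p$-groups is polynomial.

{\rm(iii)} Let $f:G\to A$ have degree $\leqslant d$. If $h\in G$ has order dividing $r$, then $r^d\Delta_hf=0$. If $G$ is finite and $x_p$ denotes the $p$-primary part of $x\in G$, then
\begin{equation*}
f(x)-f(0)=\sum_p\big(f(x_p)-f(0)\big).
\end{equation*}
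\end{lemma}
\begin{proof}
(i) Substitute one expansion (\ref{expansion}) into another. This is allowed because each $\varepsilon_S$ is $0$ or $1$.

(ii) The augmentation ideal of the group ring of a finite $p$-group over $\Z/p^a\Z$ is nilpotent.

(iii) Since $(1+\Delta_h)^r=1$, the operator $r\Delta_h$ is a multiple of $\Delta_h^2$ in $\Z[\Delta_h]$. Hence $r^d\Delta_h$ is a multiple of $\Delta_h^{d+1}$. It follows that $\Delta_h\Delta_{h'}f=0$ when $h$ and $h'$ have coprime orders, which gives the formula.
\end{proof}

\begin{lemma} \label{detection lemma}
Let $n,d\geqslant 1$, let $P$ have degree $\leqslant d$, and let $T\in P(R^n)$. If $\iota^*T=0$ for every $\iota:R^d\to R^n$ which sends basis vectors to basis vectors, then $T=0$.
\end{lemma}
\begin{proof}
For $\varepsilon\in\{0,1\}^n$, let $\pi_\varepsilon$ be the diagonal matrix with entries $\varepsilon_a$. If $\varepsilon$ has at most $d$ nonzero entries, then $\pi_\varepsilon$ factors through some $\iota$, so $\pi_\varepsilon^*T=0$. The expansion (\ref{expansion}) of $\varepsilon\mapsto\pi_\varepsilon^*T$ therefore has no terms with $|S|\leqslant d$. It has none with $|S|>d$ either, so $T=0$.
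\end{proof}

\subsection{The inverse theorem}

Let $\T=\mathbb{R}/\Z$ and $\ex(t)=\exp(2\pi\sqrt{-1}\,t)$. We write $\E$ for an average. Let $W$ be a finite $\F_p$-vector space, $f:W\to\T$ a map, and $\nu\geqslant 1$. The Gowers $U^\nu$-norm of $\ex(f)$ is
\begin{equation*}
\|f\|_\nu=\Big|\E_{x,h_1,\ldots,h_\nu\in W}\ \ex\big(\Delta_{h_1}\cdots\Delta_{h_\nu}f(x)\big)\Big|^{1/2^\nu}.
\end{equation*}

\begin{fact}[{\cite[\S1.1]{TZ}}] \label{gowers fact}
If $g:W\to\T$ has degree $\leqslant\nu-1$, then $|\E_x\ex(f(x)+g(x))|\leqslant\|f\|_\nu$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.20]{TZ}}] \label{inverse fact}
For all $p$, $\nu$ and $\delta>0$, there is an integer $K$, independent of $W$, with the following property. If $f:W\to\T$ has degree $\leqslant\nu$ and $\|f\|_\nu\geqslant\delta$, then $f=F(g_1,\ldots,g_K)$ for some maps $g_1,\ldots,g_K:W\to\T$ of degree $\leqslant\nu-1$ and some function $F:\T^K\to\T$.
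\end{fact}

\subsection{Well-quasi-orders}

A quasi-order $\preccurlyeq$ is a \emph{well-quasi-order} if every infinite sequence $z_1,z_2,\ldots$ has terms $z_i\preccurlyeq z_j$ with $i<j$. By Ramsey's theorem, every infinite sequence then has an infinite weakly increasing subsequence. In particular, finite products of well-quasi-orders are well-quasi-orders. A \emph{subword} of a word is obtained by deleting some of its letters.

\begin{fact}[Higman's lemma \cite{Higman}] \label{higman fact}
The finite words in a finite alphabet are well-quasi-ordered by the subword relation.
\end{fact}

\section{Ordered restrictions} \label{ordered section}

This section is devoted to Theorem \ref{ordered theorem}. We first choose the pivots, and then solve for the columns of the echelon map.

Fix a nonprincipal ultrafilter on the positive integers. The words ``for almost all $i$'' and all limits refer to it. A sequence in a fixed finite set takes one value for almost all $i$, and this value is its limit. We also fix words $w_i:[n_i]\to\Sigma$ with $n_i\geqslant 1$.

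\subsection{The choice of pivots}

Let $I$ be the ultraproduct of the ordered sets $[n_i]$, and let $n$ be its largest element. For each $\lambda\in I$, fix a representing sequence $(\lambda(i))_i$, with $n(i)=n_i$. Let $w(\lambda)=\lim w_i(\lambda(i))\in\Sigma$.

For $\sigma\in\Sigma$, let $\partial_\sigma(\lambda)$ be the largest $\mu<\lambda$ such that $w(\mu)=\sigma$. It exists as soon as there is one such $\mu$, because the maximum can be taken in each $[n_i]$. Otherwise $\partial_\sigma(\lambda)$ is undefined. If $\lambda\geqslant\lambda'$ and $\partial_\sigma(\lambda')$ is defined, then so is $\partial_\sigma(\lambda)$, and $\partial_\sigma(\lambda)\geqslant\partial_\sigma(\lambda')$.

\begin{notation}
For a word $u=\sigma_1\cdots\sigma_t$ with $t\geqslant 0$, let $\partial_u=\partial_{\sigma_1}\circ\cdots\circ\partial_{\sigma_t}$. Let $\Lambda\subset I$ be the set of those elements $\partial_u(n)$ which are defined.
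\end{notation}

\begin{lemma} \label{well ordered lemma}
Every nonempty subset of $\Lambda$ has a largest element.
\end{lemma}
\begin{proof}
Each $\partial_\sigma$ is monotone and lowers its argument. Hence $\partial_u(n)\geqslant\partial_{u'}(n)$ whenever $u$ is a subword of $u'$ and both sides are defined. By Fact \ref{higman fact}, the totally ordered set $\Lambda$ has no infinite strictly increasing sequence.
\end{proof}

\begin{definition}
Let $C$ be a finite subset of $\Lambda$ containing $n$. A map $s:[n_i]\to\Lambda$, written $a\mapsto s_a$, is \emph{$C$-adapted} if it is strictly increasing, $w(s_a)=w_i(a)$ for all $a$, and $s_{c(i)}=c$ for all $c\in C$.
\end{definition}

If $s$ is $C$-adapted, then
\begin{equation} \label{adapted}
s_a\leqslant c \quad\Longleftrightarrow\quad a\leqslant c(i) \qquad (a\in[n_i],\ c\in C).
\end{equation}

\begin{lemma} \label{adapted lemma}
Let $C$ be as above. For almost all $i$, there is a $C$-adapted map $[n_i]\to\Lambda$.
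\end{lemma}
\begin{proof}
First consider any sequence of words $u_1,u_2,\ldots$ in $\Sigma$. Call a word \emph{rare} if, for almost all $j$, it is not a subword of $u_j$. By Fact \ref{higman fact}, there are finitely many minimal rare words. For almost all $i$, none of them is a subword of $u_i$, and so $u_i$ is not rare.

Write $C=\{c_1<\cdots<c_t\}$ and set $c_0(i)=0$. For almost all $i$, one has $c_1(i)<\cdots<c_t(i)$ and $w_i(c_r(i))=w(c_r)$ for all $r$. For each $r$, apply the first paragraph to the parts of the words $w_i$ lying strictly between the positions $c_{r-1}(i)$ and $c_r(i)$. We find that, for almost all $i$, there is a strictly increasing map $s':[n_i]\to I$ with $w(s'_a)=w_i(a)$ for all $a$ and $s'_{c(i)}=c$ for all $c\in C$.

Define $s_a$ by descending induction on $a$: put $s_a=c$ if $a=c(i)$ with $c\in C$, and $s_a=\partial_{w_i(a)}(s_{a+1})$ otherwise. The same induction shows that $s_a$ is defined, lies in $\Lambda$, and satisfies $s_a\geqslant s'_a$. If $a=c(i)<n_i$, then $s_a=s'_a<s'_{a+1}\leqslant s_{a+1}$. For the other $a<n_i$, the inequality $s_a<s_{a+1}$ holds by definition.
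\end{proof}

\subsection{Limit polynomials}

Fix a prime $p$, an integer $d\geqslant 1$, a finite $\F_p$-vector space $G$, and an element $\epsilon\in G$. In this subsection and the next, $e_a\in G^{n_i}$ is the vector with $\epsilon$ in position $a$ and zeros elsewhere, and $G^a\subset G^{n_i}$ is the subspace of vectors supported on $[a]$. For $\lambda\in I$, let $V_\lambda$ and $V_{\lambda-1}$ be the ultraproducts of the groups $G^{\lambda(i)}$ and $G^{\lambda(i)-1}$. Let $e_\lambda\in V_\lambda$ be represented by the vectors $e_{\lambda(i)}$.

A \emph{shape} of length $m$ is a tuple $\la=(\lambda_1,\ldots,\lambda_m)\in\Lambda^m$. We set
\begin{equation*}
V_\la=\prod_a V_{\lambda_a}, \qquad V_{\la,i}=\prod_a G^{\lambda_a(i)}.
\end{equation*}
Let $\muu$ be a shape of length $m'$. A \emph{morphism} $\psi:\muu\to\la$ is a map $\{0,\ldots,m'\}\to\{0,\ldots,m\}$ such that $\psi(0)=0$, and $\lambda_{\psi(b)}\leqslant\mu_b$ whenever $\psi(b)\neq 0$. Shapes form a category. A morphism $\psi$ gives a homomorphism
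\begin{equation*}
V_\la\longrightarrow V_\muu,\qquad v\mapsto v\psi=(v_{\psi(1)},\ldots,v_{\psi(m')}), \quad\mbox{ where } v_0=0.
\end{equation*}

Let $Z=p^{-d}\Z/\Z$. By Lemma \ref{polynomial lemma}(iii), a map of degree $\leqslant d$ from an $\F_p$-vector space to $\T$ which vanishes at $0$ takes its values in $Z$.

\begin{definition}
Let $1\leqslant\nu\leqslant d$. A \emph{limit polynomial} of shape $\la$ and degree $\leqslant\nu$ is a sequence $f$ of maps $f_i:V_{\la,i}\to Z$ of degree $\leqslant\nu$ with $f_i(0)=0$. It defines a function $f:V_\la\to Z$ by $f(v)=\lim f_i(v(i))$, where $(v(i))_i$ represents $v$.
\end{definition}

By \L o\'s's theorem, an identity among finitely many such functions holds on $V_\la$ if and only if it holds on $V_{\la,i}$ for almost all $i$. Averages over $V_\la$, and densities of subsets defined by limit polynomials, are by definition the limits of the corresponding quantities on $V_{\la,i}$.

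Let $\FF$ be a finite set of limit polynomials, and let $\muu_f$ be the shape of $f\in\FF$. For a shape $\la$, let $\Phi_\FF(\la)$ be the free $\Z/p^d\Z$-module on the pairs $(f,\psi)$ with $f\in\FF$ and $\psi:\muu_f\to\la$. This is a finite group. Composition of morphisms makes $\Phi_\FF$ a covariant functor on shapes. Each $\xi\in\Phi_\FF(\la)$ defines a function $v\mapsto\xi(v)$ on $V_\la$, by linear extension of
\begin{equation*}
(f,\psi)(v)=f(v\psi).
\end{equation*}
One has $(\psi_*\xi)(v)=\xi(v\psi)$ for every morphism $\psi$ with source $\la$.

\begin{lemma} \label{finite generation lemma}
Every subfunctor $L$ of $\Phi_\FF$ is finitely generated.
\end{lemma}
\begin{proof}
Let $m$ bound the lengths of the shapes $\muu_f$. For a shape $\la$ of length $t$ and $a\in[t]$, let $\pi_a:\la\to\la$ send $a$ to $0$ and fix the other indices. The $\pi_a$ commute, and $1-\pi_a$ kills $(f,\psi)$ unless $a$ is in the image of $\psi$. Hence, on $\Phi_\FF(\la)$, one has
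\begin{equation*}
1=\prod_{a\in[t]}\big((1-\pi_a)+\pi_a\big)=\sum_{|S|\leqslant m}\ \prod_{a\in S}(1-\pi_a)\prod_{a\notin S}\pi_a .
\end{equation*}
The morphism $\prod_{a\notin S}\pi_a$ factors through the shape $(\lambda_a)_{a\in S}$. So $L$ is generated by its values on shapes of length at most $m$.

Suppose that $L$ is not finitely generated. Then there are shapes $\la^1,\la^2,\ldots$ of length at most $m$ and elements $\xi_r\in L(\la^r)$, none of which lies in the subfunctor generated by the previous ones. Passing to a subsequence, we may assume that the $\la^r$ have the same length. We may also assume that the $\xi_r$ are all the same formal combination of pairs $(f,\psi)$, with $\psi$ regarded as a map of sets, since there are finitely many such combinations.

By Lemma \ref{well ordered lemma}, the relation $\geqslant$ is a well-quasi-order on $\Lambda$. So there exist $r<r'$ with $\lambda^r_a\geqslant\lambda^{r'}_a$ for all $a$. The identity map is then a morphism $\la^r\to\la^{r'}$ which sends $\xi_r$ to $\xi_{r'}$, a contradiction.
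\end{proof}

\subsection{The choice of columns}

The next proposition is the heart of the paper.

\begin{proposition} \label{key proposition}
Let $\FF$ be a finite set of limit polynomials of degree $\leqslant d$ and shape $(n,\ldots,n)\in\Lambda^m$. There is a finite subset $C\subset\Lambda$ containing $n$ such that the following holds for almost all $i$. For every $C$-adapted map $s:[n_i]\to\Lambda$, there exist $\gamma_a\in e_{s_a}+V_{s_a-1}$, for $a\in[n_i]$, such that
\begin{equation*}
f(\gamma_{a_1},\ldots,\gamma_{a_m})=f_i(e_{a_1},\ldots,e_{a_m})
\quad\mbox{ for all } f\in\FF \mbox{ and } a_1,\ldots,a_m\in[n_i].
\end{equation*}
\end{proposition}
\begin{proof}
\emph{Step 1: Regularization.}
We construct finite sets $\FF_\nu$ of limit polynomials of degree $\leqslant\nu$, for $\nu=d,\ldots,1$, starting from $\FF_d=\FF$. We write $\Phi_\nu$ for $\Phi_{\FF_\nu}$.

Suppose that $\nu\geqslant 2$ and that $\FF_\nu$ has been constructed. For a shape $\muu$, let $L_\nu(\muu)$ be the set of $\xi\in\Phi_\nu(\muu)$ which satisfy an identity
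\begin{equation} \label{low rank}
\xi(v)=F\big(g_1(v),\ldots,g_K(v)\big) \quad\mbox{ for all } v\in V_\muu,
\end{equation}
where $K$ is finite, $F:Z^K\to Z$ is a function, and $g_1,\ldots,g_K$ are limit polynomials of shape $\muu$ and degree $\leqslant\nu-1$. This condition is preserved by sums and by morphisms of shapes, so $L_\nu$ is a subfunctor of $\Phi_\nu$. By Lemma \ref{finite generation lemma}, we can choose finitely many generators of $L_\nu$. Choose an identity (\ref{low rank}) for each generator, and let $\FF_{\nu-1}$ be the set of all the $g_r$ which occur in these identities.

The members of $\FF_1$ are sequences of group homomorphisms. Each is a sum of homomorphisms in one vector variable, and we extend these to $G^{n_i}$ by zero on the remaining coordinates. Collecting all of them, we obtain a finite abelian group $B$ and homomorphisms $\ell_i:G^{n_i}\to B$, with limit $\ell:V_n\to B$. For each $g\in\FF_1$, the value $g_i(v_1,v_2,\ldots)$ is a sum of coordinates of $\ell_i(v_1),\ell_i(v_2),\ldots$, by a formula independent of $i$.

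\emph{Step 2: The set $C$.}
Call $\lambda\in\Lambda$ a \emph{jump} if $\ell(V_\lambda)\neq\ell(V_{\lambda-1})$. There are finitely many jumps, since $B$ is finite. Let $C$ consist of:
\begin{itemize}
\item the element $n$, and all entries of the shapes of the members of the $\FF_\nu$ and of the chosen generators of the $L_\nu$;
\item the jumps;
\item for each subgroup $H$ of the form $\ell(V_\lambda)$ with $\lambda\in\Lambda$, the largest $c\in\Lambda$ such that $\ell(V_c)=H$ (see Lemma \ref{well ordered lemma}).
\end{itemize}
For almost all $i$, the chosen identities (\ref{low rank}) hold at the index $i$, and
\begin{equation} \label{linear data}
\ell_i(e_{c(i)})=\ell(e_c), \qquad \ell_i(G^{c(i)})=\ell(V_c) \qquad\mbox{ for all } c\in C.
\end{equation}
Fix such an $i$ and a $C$-adapted map $s$. Let $\bs$ be the shape $(s_1,\ldots,s_{n_i})$, and let $e=(e_1,\ldots,e_{n_i})$.

If $\muu$ has its entries in $C$ and $\psi:\muu\to\bs$ is a morphism, then $e\psi\in V_{\muu,i}$ by (\ref{adapted}). So for each $\nu$ we have a homomorphism
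\begin{equation*}
\chi:\Phi_\nu(\bs)\longrightarrow Z, \qquad \chi(f,\psi)=f_i(e\psi).
\end{equation*}
Define subsets $Y_1\supset\cdots\supset Y_d$ of $V_\bs$ by
\begin{align*}
Y_1&=\{\gamma\in V_\bs \mid \gamma_a\in e_{s_a}+V_{s_a-1}\mbox{ and }\ell(\gamma_a)=\ell_i(e_a)\mbox{ for all } a\},\\
Y_\nu&=\{\gamma\in Y_{\nu-1}\mid \xi(\gamma)=\chi(\xi)\mbox{ for all }\xi\in\Phi_\nu(\bs)\} \qquad (\nu\geqslant 2).
\end{align*}
By the construction of $\ell$, the equation $\xi(\gamma)=\chi(\xi)$ also holds for $\gamma\in Y_1$ and $\xi\in\Phi_1(\bs)$. Any element of $Y_d$ has the required properties. We show by induction that each $Y_\nu$ has positive density in $V_\bs$.

\emph{Step 3: Degree one.}
Let $a\in[n_i]$. If $s_a$ is a jump, then $s_a=c$ and $a=c(i)$ for some $c\in C$. By (\ref{linear data}), we may take $\gamma_a=e_{s_a}$.

If $s_a$ is not a jump, then $\ell$ maps $e_{s_a}+V_{s_a-1}$ onto $H=\ell(V_{s_a})$. There exists $c\in C$ with $c\geqslant s_a$ and $\ell(V_c)=H$. By (\ref{adapted}) and (\ref{linear data}), one has $\ell_i(e_a)\in\ell_i(G^{c(i)})=H$, so a suitable $\gamma_a$ exists in this case too.

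Thus $Y_1$ is a nonempty fiber of a limit of homomorphisms to the fixed finite group $(G\times B)^{n_i}$. It therefore has positive density.

\emph{Step 4: Higher degrees.}
Let $\nu\geqslant 2$, and let $\delta>0$ be the density of $Y_{\nu-1}$. By orthogonality of characters, the density of $Y_\nu$ is the average over $\xi\in\Phi_\nu(\bs)$ of
\begin{equation*}
J(\xi)=\E_{\gamma\in V_\bs}\ \mathbf{1}_{Y_{\nu-1}}(\gamma)\,\ex\big(\xi(\gamma)-\chi(\xi)\big).
\end{equation*}

Suppose that $\xi\in L_\nu(\bs)$. Then $\xi$ is a sum of elements $\psi_*\eta$, where $\eta\in L_\nu(\muu)$ is a chosen generator and $\psi:\muu\to\bs$. Let $\gamma\in Y_{\nu-1}$. We apply the identity (\ref{low rank}) for $\eta$, first in the limit and then at the index $i$:
\begin{equation*}
(\psi_*\eta)(\gamma)=F\big(g_1(\gamma\psi),\ldots,g_K(\gamma\psi)\big)
=F\big(g_{1,i}(e\psi),\ldots,g_{K,i}(e\psi)\big)=\chi(\psi_*\eta).
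\end{equation*}
The middle equality holds because $(g_r,\psi)\in\Phi_{\nu-1}(\bs)$. Hence $J(\xi)=\delta$.

Suppose that $\xi\notin L_\nu(\bs)$. The function $\xi$ is the limit of maps $\xi_j:V_{\bs,j}\to Z$ of degree $\leqslant\nu$. We claim that $\lim\|\xi_j\|_\nu=0$. Otherwise, by Fact \ref{inverse fact}, there exists $K$ such that almost every $\xi_j$ is a function of $K$ maps of degree $\leqslant\nu-1$. After subtracting constants, these maps vanish at $0$ and take values in $Z$. There are finitely many functions $Z^K\to Z$, so one of them serves for almost all $j$. This gives $\xi\in L_\nu(\bs)$, a contradiction.

Now $\mathbf{1}_{Y_{\nu-1}}$ is a function of finitely many limit polynomials of degree $\leqslant\nu-1$. Indeed, the condition $\gamma_a\in e_{s_a}+V_{s_a-1}$ only prescribes the last coordinate of $\gamma_a\in V_{s_a}$, and $\nu-1\geqslant 1$. By Fourier expansion on a power of $Z$, this indicator function is a finite linear combination of functions $\ex(g)$, with $g$ a limit polynomial of degree $\leqslant\nu-1$. Fact \ref{gowers fact} and the claim give $J(\xi)=0$.

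Therefore $Y_\nu$ has density $\delta\,|L_\nu(\bs)|/|\Phi_\nu(\bs)|>0$.
\end{proof}

\subsection{Proof of Theorem \ref{ordered theorem}}

If $n_i=0$ for infinitely many $i$, the theorem holds because $P(0)$ is finite. So we may assume that $n_i\geqslant 1$ for all $i$. Let $P$ have degree $\leqslant m$, where $m\geqslant 1$, and let $A=P(R^m)$. Consider the maps
\begin{equation*}
t_i:(R^{n_i})^m=\Hom_R(R^m,R^{n_i})\longrightarrow A, \qquad x\mapsto x^*T_i,
\end{equation*}
which have degree $\leqslant m$. Passing to a subsequence, we may assume that $t_i(0)$ is independent of $i$.

Let $p$ be a prime dividing $|R|$, and let $R_p$ be the $p$-primary part of the additive group of $R$. Choose an $\F_p$-vector space $G$ and a bijection $\theta_p:G\to R_p$ with $\theta_p(0)=0$. Let $\epsilon\in G$ correspond to the $p$-primary part of $1\in R$. We apply $\theta_p$ to vectors coordinatewise; this does not increase its degree. By Lemma \ref{polynomial lemma}(i) and (ii), the maps $t_i\circ\theta_p-t_i(0)$ have degree $\leqslant d$ for some $d\geqslant 1$ independent of $i$. Composing them with all the homomorphisms $A\to\T$, we obtain a finite set of limit polynomials. Let $C_p$ be the set given for it by Proposition \ref{key proposition}.

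The set $\Lambda$ does not depend on $p$. Let $C$ be the union of the $C_p$. By Lemma \ref{adapted lemma}, we can choose $i$ such that a $C$-adapted map $s:[n_i]\to\Lambda$ exists and the conclusion of Proposition \ref{key proposition} holds for every $p$. Since $s$ is $C_p$-adapted, we obtain vectors $\gamma_{p,a}$. The finitely many conditions satisfied by the $s_a$ and the $\gamma_{p,a}$ hold for their representatives at almost every index $j$. Choose such a $j>i$, and define $\phi:R^{n_i}\to R^{n_j}$ by
\begin{equation*}
\phi(e_a)=\sum_p\theta_p\big(\gamma_{p,a}(j)\big).
\end{equation*}
Then $\phi$ is an echelon map with pivots $s_a(j)$, and $w_j(s_a(j))=w_i(a)$. By Lemma \ref{polynomial lemma}(iii), one has
\begin{equation*}
t_j\big(\phi(e_{a_1}),\ldots,\phi(e_{a_m})\big)=t_i(e_{a_1},\ldots,e_{a_m}) \quad\mbox{ for all } a_1,\ldots,a_m\in[n_i].
\end{equation*}
Lemma \ref{detection lemma}, applied to $\phi^*T_j-T_i$, gives $\phi^*T_j=T_i$. \qed

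\section{The noetherian property} \label{noetherian section}

We now prove implication {\sf(ii)} in (\ref{implications}). In this section, $P$ is polynomial and $\kk$ is left noetherian.

\subsection{Marked vectors}

Fix $m\geqslant 0$. We regard $x\in\Hom_R(R^m,R^n)$ as an $n\times m$ matrix, and write $x(a)$ for its $a$-th row. Thus $x$ is a word of length $n$ in the finite alphabet of row vectors.

Consider triples $(n,T,x)$ with $T\in P(R^n)$ and $x\in\Hom_R(R^m,R^n)$. Write $(n,T,x)\preccurlyeq(n',T',x')$ if there is an echelon map $\phi:R^n\to R^{n'}$, with pivots $s_a$, such that
\begin{equation} \label{marked order}
\phi^*T'=T, \qquad \phi x=x', \qquad x'(s_a)=x(a) \mbox{ for all } a\in[n].
\end{equation}
This is a quasi-order, since echelon maps and their pivots compose.

\begin{lemma} \label{marked lemma}
The quasi-order $\preccurlyeq$ is a well-quasi-order.
\end{lemma}
\begin{proof}
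Given $(n,T,x)$, mark the last occurrence of each letter of $x$. Let $a_1<\cdots<a_t$ be the marked positions, and let $\sigma_r=x(a_r)$. Set
\begin{equation*}
e'_{a_r}=\sum_{a\,:\,x(a)=\sigma_r}e_a, \qquad\mbox{ and } e'_a=e_a \mbox{ if $a$ is unmarked}.
\end{equation*}
Then $e'_a\in e_a+R^{a-1}$, so the $e'_a$ form a basis. Let $g:R^t\oplus R^{n-t}\to R^n$ be the isomorphism which sends the basis of $R^t$ to the marked $e'_a$ and the basis of $R^{n-t}$ to the unmarked ones, both in increasing order. Since $x=\sum_r e'_{a_r}\sigma_r$, the matrix $g^{-1}x$ has rows $\sigma_1,\ldots,\sigma_t,0,\ldots,0$. Label each unmarked position $a$ by the letter $x(a)$ together with the number of marked positions below $a$.

Now let $(n_i,T_i,x_i)$ be an infinite sequence, with corresponding isomorphisms $g_i$. We may assume that $(\sigma_1,\ldots,\sigma_t)$ is independent of $i$. The functor $V\mapsto P(R^t\oplus V)$ is polynomial. Apply Theorem \ref{ordered theorem} to this functor, the elements $g_i^*T_i$, and the labels. We obtain $i<j$ and an echelon map $\psi:R^{n_i-t}\to R^{n_j-t}$. Let
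\begin{equation*}
\phi=g_j\circ(\id\oplus\psi)\circ g_i^{-1}.
\end{equation*}
Then $\phi^*T_j=T_i$ and $\phi x_i=x_j$.

Let $s:[n_i]\to[n_j]$ match up the marked positions in order, and be given on the unmarked positions by the pivots of $\psi$. Because the labels are preserved, $s$ is strictly increasing and $x_j(s_a)=x_i(a)$. One has $\phi(e'_a)\in e_{s_a}+R^{s_a-1}$ for all $a$. Since $e_a-e'_a$ is in the span of the $e'_b$ with $b<a$, the map $\phi$ is an echelon map with pivots $s_a$.
\end{proof}

\subsection{The module $Q(m)$}

Define a $\VI(P)$-module $Q(m)$ by
\begin{equation*}
Q(m)(V,T)=\kk\Hom_R(R^m,V),
\end{equation*}
the free $\kk$-module on the set of all linear maps $R^m\to V$.

\begin{proposition} \label{Q is noetherian}
The $\VI(P)$-module $Q(m)$ is noetherian.
\end{proposition}
\begin{proof}
Choose a total order on the set of row vectors. For $x,y\in\Hom_R(R^m,R^n)$, write $y<x$ if $x\neq y$ and $y(a)<x(a)$ at the last row $a$ in which they differ.

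Suppose that $\phi$ satisfies (\ref{marked order}), and that $y<x$, with last differing row $a$. The rows of $\phi(y-x)$ after row $s_a$ are zero, and row $s_a$ is $y(a)-x(a)$. So $\phi y$ and $x'$ last differ in row $s_a$, where their rows are $y(a)$ and $x(a)$. We have shown that
\begin{equation} \label{order preserved}
y<x \quad\Longrightarrow\quad \phi y<x'.
\end{equation}

Let $U$ be a submodule of $Q(m)$, and let $z=(n,T,x)$. Let $\ini_U(z)$ be the left ideal of $\kk$ formed by the coefficients of $x$ in those elements of $U(R^n,T)$ which are supported on $\{y\mid y\leqslant x\}$. By (\ref{order preserved}), if $z\preccurlyeq z'$, then $\ini_U(z)\subset\ini_U(z')$. If $U\subset U'$ and $\ini_U(z)=\ini_{U'}(z)$ for all $z$, then $U=U'$, by induction on the largest element of the support.

Suppose that $U_1\subsetneq U_2\subsetneq\cdots$. Choose $z_i$ with $\ini_{U_i}(z_i)\subsetneq\ini_{U_{i+1}}(z_i)$. By Lemma \ref{marked lemma}, there is an infinite set of indices along which the $z_i$ weakly increase. For $i<j$ in this set, one has
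\begin{equation*}
\ini_{U_{i+1}}(z_i)\subset\ini_{U_j}(z_j)\subsetneq\ini_{U_{j+1}}(z_j).
\end{equation*}
This gives an infinite strictly ascending chain of left ideals of $\kk$, a contradiction.
\end{proof}

\subsection{Proof that (a) implies (b) and (c)} \label{sufficiency}

Let $\mathcal{D}$ be $\VI(P)$ or $\VA(P)$. For an object $X=(R^m,T_0)$, let $M(X)=\kk\Hom_{\mathcal{D}}(X,-)$. Every $\mathcal{D}$-submodule of $M(X)$ is in particular a $\VI(P)$-submodule of $Q(m)$. So $M(X)$ is noetherian by Proposition \ref{Q is noetherian}. A finitely generated $\mathcal{D}$-module is a quotient of a finite direct sum of modules $M(X)$, and is therefore noetherian. \qed

\section{Necessity of polynomiality} \label{converse section}

In this section, $P$ is arbitrary, and we prove implication {\sf(iii)} in (\ref{implications}). The idea is that a functor which is not polynomial can encode arbitrary subsets of a vector space.

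\subsection{Families of unbounded degree}

Fix $m\geqslant 0$, and let $H$ be the functor $V\mapsto\Hom_R(R^m,V)$ with values in abelian groups. Let $A$ be a finite abelian group. An \emph{invariant family} with values in $A$ assigns to each space $V$ a group $\TT(V)$ of maps $H(V)\to A$. These groups are required to be stable under translations of $H(V)$ and under pull-back along linear maps. The family has \emph{bounded degree} if, for some $d$, all its members have degree $\leqslant d$.

\begin{lemma} \label{family lemma}
Let $\TT$ be an invariant family of unbounded degree with values in a field $\F$ of prime order. Then there exist a prime $p$ and a nonzero quotient $S$ of $H$ with $pS=0$ such that, for all $V$, the group $\TT(V)$ contains every map which factors through $S(V)$.
\end{lemma}
\begin{proof}
Let $\fa(V)$ be the annihilator of $\TT(V)$ in the group algebra $\F[H(V)]$, under the evaluation pairing. It is an ideal, and $\fa$ is a subfunctor of $\F[H]$.

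For a subfunctor $N\subset H$, let $I_N(V)$ be the ideal generated by the elements $[h]-1$ with $h\in N(V)$. Call $N$ \emph{large} if $I_H^r\subset\fa+I_N$ for some $r$ independent of $V$. Then $H$ is large. The zero subfunctor is not large, because $\TT$ has unbounded degree. Since $N(R^n)=N(R)^n$, there are finitely many $N$. Choose $N$ maximal among those which are not large. We claim that $\fa\subset I_N$.

Suppose not, and take an element of $\fa(V_0)$ outside $I_N(V_0)$. Collecting terms modulo $N(V_0)$ and multiplying by a unit, we obtain an element
\begin{equation*}
1+c_1[y_1]+\cdots+c_t[y_t]\in(\fa+I_N)(V_0), \quad\mbox{ where } y_1,\ldots,y_t\notin N(V_0).
\end{equation*}
Let $V$ be any space. In the ring $\F[H(V)]/(\fa+I_N)(V)$, one has
\begin{equation*}
1+c_1[\phi y_1]+\cdots+c_t[\phi y_t]=0 \quad\mbox{ for all }\phi\in\Hom_R(V_0,V).
\end{equation*}
We eliminate terms as in the Dedekind--Artin proof of the independence of characters. Given $\phi_1,\ldots,\phi_t\in\Hom_R(V_0,V)$, let $D_r$ act on functions $u$ of $\phi$ by
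\begin{equation*}
(D_ru)(\phi)=u(\phi+\phi_r)-[\phi_ry_r]\,u(\phi).
\end{equation*}
These operators commute, and $D_r$ kills $\phi\mapsto[\phi y_r]$. Applying $D_1\cdots D_t$ gives $\prod_r(1-[\phi_ry_r])=0$.

Let $N_r$ be the subfunctor $V\mapsto\{\phi y_r\mid\phi\in\Hom_R(V_0,V)\}$ of $H$. We have shown that $I_{N_1}\cdots I_{N_t}\subset\fa+I_N$. Each $N+N_r$ is large, so some power of $I_H$ is contained in $\fa+I_N+I_{N_r}$. Multiplying these inclusions shows that $N$ is large. (If $t=0$, this is immediate.) This contradiction proves the claim.

By the claim, $\TT(V)$ contains every map which factors through $(H/N)(V)$. As $N\neq H$, we can take $S=H/(N+pH)$ for a suitable prime $p$.
\end{proof}

\subsection{Sets without short dependencies}

Circuits are used in \cite{BDR} to illustrate the need for polynomiality. We need sets with a similar property which survives passage to a subgroup of bounded index.

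\begin{lemma} \label{random lemma}
Let $c,g\geqslant 2$. For all large $D$, there is a subset $C\subset\F_p^D$ such that every subset of $C$ of size at most $g$ is linearly independent, and every subgroup of $\F_p^D$ of index at most $c$ contains more than $D$ elements of $C$.
\end{lemma}
\begin{proof}
Choose $D^2$ vectors independently and uniformly at random. The probability of a nontrivial linear relation among at most $g$ of them is at most $(pD^2)^gp^{-D}$. There are at most $p^{cD}$ subgroups of index at most $c$. If $D\geqslant 2c$, then by Chernoff's bound each of them contains at most $D$ of the vectors with probability at most $\exp(-D^2/8c)$. The total probability of failure tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main theorem}}

\begin{proposition} \label{converse proposition}
Suppose that, for every $m\geqslant 0$ and every infinite sequence $T_i\in P(R^m\oplus V_i)$, there exist $i<j$ and a linear map $\phi:R^m\oplus V_i\to R^m\oplus V_j$ which is the identity on $R^m$ and satisfies $\phi^*T_j=T_i$. Then $P$ is polynomial.
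\end{proposition}
\begin{proof}
There exists $m\geqslant 1$ such that every nonzero element of every $P(V)$ has a nonzero pull-back to $R^m$. Otherwise we could choose nonzero elements $T_i\in P(V_i)$ such that all pull-backs of $T_j$ to $V_1,\ldots,V_{j-1}$ vanish, contrary to the hypothesis with no marked vectors. Fix such an $m$, and let $A=P(R^m)$.

For $T\in P(R^m\oplus V)$, define
\begin{equation*}
\tau_T:H(V)\longrightarrow A, \qquad h\mapsto(\id,h)^*T.
\end{equation*}
The maps $\tau_T$ form an invariant family $\TT$; translation by $h$ is induced by the automorphism $(u,v)\mapsto(u,v+hu)$ of $R^m\oplus V$.

Suppose that $\TT$ has degree $\leqslant d$. Pulling back along the projection $R^m\oplus V\to V$, we see that $h\mapsto h^*T$ has degree $\leqslant d$ on $H(V)$ for every $T\in P(V)$. Hence $\phi\mapsto x^*\phi^*T$ has degree $\leqslant d$ on $\Hom_R(X,V)$ for every $x:R^m\to X$. By the choice of $m$, the functor $P$ has degree $\leqslant d$.

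It remains to rule out that $\TT$ has unbounded degree. Assume that it does. Choose a composition series $0=A_0\subset\cdots\subset A_t=A$. Let $\TT_r$ consist of the members of $\TT$ with values in $A_r$, and let $\overline{\TT}_r$ be its reduction modulo $A_{r-1}$. If $\overline{\TT}_r$ has degree $\leqslant d$, then any product of $d+1$ operators $\Delta_h$ maps $\TT_r$ into $\TT_{r-1}$. So some $\overline{\TT}_r$ has unbounded degree. Identify $A_r/A_{r-1}$ with a prime field, and let $p$ and $S$ be given by Lemma \ref{family lemma}.

Let $c=|R|^{m^2}$. Since $S(R^n)=S(R)^n$, Lemma \ref{random lemma} allows us to choose successively spaces $V_i$ and subsets $C_i\subset S(V_i)$, with $\dim S(V_i)\geqslant 2$, such that:
\begin{itemize}
\item every subset of $C_i$ of size at most $\max\{4,|C_1|,\ldots,|C_{i-1}|\}$ is linearly independent over $\F_p$;
\item every subgroup of $S(V_i)$ of index at most $c$ contains more than $\dim S(V_i)$ elements of $C_i$.
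\end{itemize}
Choose $T_i\in P(R^m\oplus V_i)$ such that $\tau_{T_i}$ has values in $A_r$ and reduces modulo $A_{r-1}$ to the indicator function of the preimage of $C_i$.

Let $i<j$ and $\phi$ be given by the hypothesis, and write $\phi(u,v)=(u+\alpha v,\psi v)$. If $h\in H(V_i)$ and $\alpha h=0$, then $\phi\circ(\id,h)=(\id,\psi h)$, so $\tau_{T_i}(h)=\tau_{T_j}(\psi h)$. The image $K\subset S(V_i)$ of the group of these $h$ has index at most $c$. Writing $\beta=S(\psi)$, we obtain
\begin{equation*}
y\in C_i\quad\Longleftrightarrow\quad \beta(y)\in C_j \qquad (y\in K).
\end{equation*}

The map $\beta$ is injective on $K$. Indeed, if $z\in K$ is nonzero and $\beta(z)=0$, then $C_i\cap K$ is stable under adding $z$. This set has at least three elements, so it contains $y$ and $y'$ with $y'\notin\{y,y+z\}$. Then $y'=(y'+z)+y-(y+z)$ is a dependency among at most four elements of $C_i$, which is impossible.

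Hence $\beta$ maps the linearly dependent set $C_i\cap K$ onto a linearly dependent subset of $C_j$ of size at most $|C_i|$. This contradicts the choice of $C_j$.
\end{proof}

We can now finish the proof of Theorem \ref{main theorem}. By Section \ref{sufficiency}, it is enough to show that each of (b) and (c) implies the hypothesis of Proposition \ref{converse proposition}.

Let $T_i\in P(R^m\oplus V_i)$, and let $\iota_i$ be the inclusion of $R^m$. As $P(R^m)$ is finite, we may assume that $T_0=\iota_i^*T_i$ is independent of $i$. The $\iota_i$ are then basis elements of $M(X)$, where $X=(R^m,T_0)$. Since $M(X)$ is noetherian, some $\iota_j$ lies in the submodule generated by $\iota_1,\ldots,\iota_{j-1}$. This submodule is spanned by the basis elements $\phi\iota_i$, where $i<j$ and $\phi$ is a morphism. As $\kk\neq 0$, it follows that $\iota_j=\phi\iota_i$ for some such $i$ and $\phi$. \qed

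\section{Some consequences} \label{consequences section}

We end by deducing Theorem \ref{algebra theorem} and some further finiteness statements.

\subsection{Proof of Theorem \ref{algebra theorem}}

Let $R=\kk=\F_q$, and let $P(V)$ be the dual of $E(V)$. Then $P$ is polynomial if and only if $E$ is, and $\A_E(V)$ is the algebra of all functions $P(V)\to\F_q$. It has a basis of orthogonal idempotents $\mathbf{1}_T$ indexed by $T\in P(V)$. A linear map $\phi:V\to V'$ sends $\mathbf{1}_T$ to the sum of the $\mathbf{1}_{T'}$ with $\phi^*T'=T$.

If $N$ is an $\A_E$-module, then $(V,T)\mapsto\mathbf{1}_TN(V)$ is therefore a $\VA(P)$-module, on which $\phi:(V,T)\to(V',T')$ acts by $\mathbf{1}_{T'}N(\phi)$. Conversely, a $\VA(P)$-module $M$ gives the $\A_E$-module $V\mapsto\bigoplus_TM(V,T)$. These constructions are mutually inverse, and they preserve submodules and finite generation. The result follows from Theorem \ref{main theorem}. \qed

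\subsection{Full subcategories}

From now on, $P$ is polynomial and $\kk$ is left noetherian.

\begin{corollary} \label{full subcategory}
Let $\mathcal{D}$ be a full subcategory of $\VI(P)$. Then the restriction of $Q(m)$ to $\mathcal{D}$ is noetherian, and so is every finitely generated $\mathcal{D}$-module.
\end{corollary}
\begin{proof}
Because $\mathcal{D}$ is full, a $\mathcal{D}$-submodule of $Q(m)$ is the restriction of the $\VI(P)$-submodule that it generates. Apply Proposition \ref{Q is noetherian} and argue as in Section \ref{sufficiency}.
\end{proof}

\begin{remark}
For commutative $R$, the nondegenerate alternating forms give $\SI(R)$. A space over the ring $R\times R^{\mathrm{op}}$ is a pair consisting of a free right $R$-module and a free left $R$-module of the same rank, and the perfect pairings between them give $\VIC(R)$. Quadratic and hermitian forms are covered in the same way, with no assumption that $2$ is invertible.
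\end{remark}

Let $\mathbf{V}$ be an $\F_q$-vector space of countable dimension with finitely many multilinear forms, and let $\Gamma$ be its automorphism group. One calls $\mathbf{V}$ \emph{ultrahomogeneous} if every form-preserving isomorphism between finite dimensional subspaces extends to an element of $\Gamma$. The universal cubic spaces studied by Neretin \cite{Neretin} are examples.

\begin{corollary}
If $\mathbf{V}$ is ultrahomogeneous, then the permutation module $\kk\mathbf{V}^m$ is a noetherian $\kk\Gamma$-module for every $m$.
\end{corollary}
\begin{proof}
Let $\mathcal{D}$ be the full subcategory formed by the finite dimensional subspaces $W\subset\mathbf{V}$ with the restricted forms. A $\kk\Gamma$-submodule $U$ is determined by the assignment $W\mapsto U\cap\kk W^m$. By ultrahomogeneity, this assignment is a $\mathcal{D}$-submodule of $Q(m)$. Apply Corollary \ref{full subcategory}.
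\end{proof}

\subsection{Local-to-global statements}

The first of these extends the inductive description proved in \cite{PS} for $\VIC$ and $\SI$.

\begin{corollary}
Let $M$ be a finitely generated $\VI(P)$-module. There is an integer $N$ such that, for every object $Y$, the module $M(Y)$ is the colimit of the modules $M(X)$ over the category of morphisms $X\to Y$ with $X$ of rank at most $N$.
\end{corollary}
\begin{proof}
By Theorem \ref{main theorem}, the module $M$ is the cokernel of a map between finite direct sums of representable modules. Let $N$ bound the ranks of the representing objects. The assertion holds for these representable modules, and both sides are right exact in $M$.
\end{proof}

Our last statement illustrates what the noetherian property of $Q(1)$ means concretely.

\begin{corollary}
Given $q$, $r$, $d$ and $a$, there is an integer $N$ with the following property. Let $V$ be a finite dimensional $\F_q$-vector space, let $X\subset V$ be the zero set of $r$ polynomials of degree at most $d$, and let $f:X\to\F_q$. Suppose that, for every subspace $W$ of dimension at most $N$, the function $f$ agrees on $X\cap W$ with a polynomial of degree at most $a$. Then $f$ agrees on $X$ with a polynomial of degree at most $a$.
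\end{corollary}
\begin{proof}
Let $\kk=\F_q$, and let $P(V)$ be the group of $r$-tuples of polynomial functions of degree at most $d$. For $T\in P(V)$ with zero set $X$, let $U(V,T)\subset\kk X$ be the annihilator of the polynomials of degree at most $a$. Then $U$ is a submodule of $Q(1)$, so it is generated in dimensions at most $N$ for some $N$. Thus $U(V,T)$ is the sum of its subspaces $U(W,T|_W)$ with $\dim W\leqslant N$. The function $f$ annihilates each of these, so it annihilates $U(V,T)$. By linear duality, $f$ is the restriction of a polynomial of degree at most $a$.
\end{proof}

\begin{remark}
Kazhdan and Ziegler \cite{KZ} prove such an extension theorem while testing $f$ only on affine subspaces contained in $X$, provided that $X$ has high rank and $q>ad$. Our test is stronger, but there is no condition on the rank or on $q$. Their bounds are effective, whereas our proofs give no bound on $N$.
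\end{remark}

\end{document}
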